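\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{The least energy of seminodal solutions to nonlinear Schr\"odinger systems with many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

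\begin{document}
\maketitle

\begin{abstract}
We determine, to leading order in the number $\ell$ of components, the least energy of a solution to a competitive nonlinear Schr\"odinger system in $\R^N$ with prescribed nonnegative and nonradial sign-changing components, at least one of which changes sign. Up to a total error $O(\sqrt\ell)$, a nonnegative component costs one ground state and a sign-changing component costs two. This holds in every dimension $N\geq2$ and for every subcritical exponent. The nonnegative components may form cooperative blocks, and no coupling is required to be small.
\end{abstract}

\section{Introduction}

We study the system
\begin{equation}\label{system}
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i,\qquad u_i\in H^1(\R^N),\quad i=1,\ldots,\ell,
\end{equation}
where $N\geq2$, $\lambda_i>0$, $\beta_{ij}=\beta_{ji}\in\R$ and $1<p<\frac{N}{N-2}$ (any $p>1$ if $N=2$). Its solutions are the standing waves of a mixture of $\ell$ condensates. Two species attract each other if $\beta_{ij}>0$ and repel each other if $\beta_{ij}<0$. We measure the energy of a solution by
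\[
\|\bu\|^2:=\sum_{i=1}^\ell\int_{\R^N}(|\nabla u_i|^2+\lambda_iu_i^2),
\]
which is $\frac{2p}{p-1}$ times its action.

Components that repel each other lower their energy by moving apart, so the natural minimization problem has no solution \cite{LW}. The usual remedy is to impose symmetries. This gives radial solutions \cite{TV,CLZ} as well as nonradial ones \cite{WW,CP,CS}, but it raises the energy. How much energy is really needed to hold the components together?

Take first the case $\lambda_i=\beta_{ii}=1$ and $\beta_{ij}<0$ for $i\neq j$. Let $\omega$ be the positive radial solution of
\begin{equation}\label{scalar}
-\Delta w+w=|w|^{2p-2}w,\qquad w\in H^1(\R^N).
\end{equation}
If a solution has $\ell^+$ nontrivial nonnegative components and $\ell^-$ sign-changing ones, Sobolev's inequality gives
\begin{equation}\label{lower}
\|\bu\|^2\geq(\ell^++2\ell^-)\|\omega\|^2 .
\end{equation}
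Upper bounds for the least energy with nonradial sign-changing components were obtained by Clapp and Soares \cite{CS} for at most two blocks of components. Angeles, Clapp and Salda\~na \cite{ACS} used exponential decay to treat any number of blocks. In the present case, for $N=4$ or $N\geq6$, they find a solution with
\begin{equation}\label{upper}
\|\bu\|^2<(6\ell^++12\ell^-)\|\omega\|^2.
\end{equation}
They can subtract $5\|\omega\|^2$ if $\ell^+\geq1$, and replace $6,12$ by $5,10$ if $p>2\sin\frac\pi5$. These numbers are cardinalities of orbits of a symmetry group, which every new component has to fill. We show that the true growth is given by \eqref{lower}.

To state the result, let $\{1,\ldots,\ell\}=I_1\cup\dots\cup I_q$ be a partition into blocks, and let $\{1,\ldots,q\}=Q^+\cup Q^-$ be a partition of the set of blocks. For $s\in\R^{I_h}$ set
\[
P_h(s):=\sum_{i,j\in I_h}\beta_{ij}|s_i|^p|s_j|^p,\qquad M_h:=\max_{|s|=1}P_h(s).
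\]
We assume that the following conditions hold for some $\Lambda>1$.
\begin{itemize}
\item[$(H_1)$] $\beta_{ii}>0$; $\beta_{ij}\geq0$ if $i,j$ are in the same block; and $\beta_{ij}\leq0$ otherwise. All $\lambda_i$ with $i\in I_h$ have a common value $\bar\lambda_h$. Moreover, $\bar\lambda_h,M_h\in[\Lambda^{-1},\Lambda]$ and $|I_h|\leq\Lambda$.
\item[$(H_2)$] $P_h(s)\leq(1-\Lambda^{-1})M_h|s|^{2p}$ whenever some entry of $s\in\R^{I_h}$ vanishes.
\item[$(H_3)$] Every block $I_h$ with $h\in Q^-$ has one element. Moreover, $1\in Q^-$, $I_1=\{1\}$, and $\Lambda^{-1}\leq-\beta_{1j}\leq\Lambda$ for $j\geq2$.
\end{itemize}
The number $\Lambda$ serves only to make the estimates uniform in $\ell$. Every competitive system ($\beta_{ii}>0>\beta_{ij}$ for $i\neq j$) with $Q^-\neq\emptyset$ satisfies these conditions for some $\Lambda$, with blocks of one element. If $p<2$, then $(H_2)$ holds for some $\Lambda$ as soon as the graph of positive couplings in each block is connected, as assumed in \cite{CS,ACS}. Indeed, if $s_i=0$, $s_j\neq0$ and $\beta_{ij}>0$, replacing $s_i$ by a small $t>0$ increases $P_h(s)$ by at least $ct^p$ and $|s|^{2p}$ by $O(t^2)$.

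We call a solution \emph{admissible} if its components in the blocks of $Q^+$ are nonnegative and nontrivial, and those in the blocks of $Q^-$ are nonradial and change sign. Let $\cE$ be the infimum of $\|\bu\|^2$ over the admissible solutions, and set
\[
m_h:=M_h^{-\frac1{p-1}}\,\bar\lambda_h^{\frac p{p-1}-\frac N2}\|\omega\|^2,\qquad
\Sigma:=\sum_{h\in Q^+}m_h+2\sum_{h\in Q^-}m_h .
\]
The number $m_h$ is the ground state energy of the $h$-th block alone.

\begin{theorem}\label{main}
Assume $(H_1)$--$(H_3)$. There is a constant $C$, depending only on $N$, $p$ and $\Lambda$, such that
\[
\Sigma\leq\cE\leq\Sigma+C\sqrt\ell .
\]
In particular, $\cE/\Sigma\to1$ as $\ell\to\infty$, uniformly for fixed $\Lambda$.
\end{theorem}

The upper bound follows from the next result. We write $\bar u_h:=(u_i)_{i\in I_h}$.

\begin{theorem}\label{existence}
Assume $(H_1)$--$(H_3)$. There is $C=C(N,p,\Lambda)$ such that, for every integer $n\geq C\sqrt\ell$, the system \eqref{system} has an admissible solution with the following properties.
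\begin{itemize}
\item[$(a)$] $\big|\|u_1\|^2-K_nm_1\big|\leq\e^{-n/C}$ for an integer $K_n\in[n,32n]$.
\item[$(b)$] $m_h\leq\|\bar u_h\|^2\leq m_h+\e^{-n/C}$ if $h\in Q^+$.
\item[$(c)$] $2m_h\leq\|\bar u_h\|^2\leq2m_h+\e^{-n/C}$ if $h\in Q^-\smallsetminus\{1\}$, and then $\bar u_h$ has exactly two nodal domains.
\end{itemize}
\end{theorem}

Unlike the estimate in \cite{ACS}, these results hold in the dimensions $N=2,3,5$, and they do not require the repulsion between blocks to be small compared with the attraction inside them. Statement $(c)$ has no analogue for one equation: Weth \cite{Weth} showed that the energy of sign-changing solutions of \eqref{scalar} stays a fixed amount above $2\|\omega\|^2$. The nonnegative components are positive if $p\geq2$. For $p<2$ they may vanish on open sets, as happens in \cite{TVY}.

The difficulty is that, at the energy $\Sigma$, most components have one bump, or two of opposite signs, and all these bumps repel each other. We let the first component do all the binding. It consists of about $n$ bumps placed along a planar frame, which encloses a region with room for about $n^2$ other bumps. This is the origin of the term $\sqrt\ell$.

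The frame is a variant of the solutions of \eqref{scalar} constructed by Musso, Pacard and Wei \cite{MPW}, with their inner polygon enlarged. More general frames appear in \cite{AMPW}, and a multi-bump construction for two strongly competing components is given in \cite{EFPV}. Ao, Musso and Wei \cite{AMW} proved that the solutions in \cite{MPW} are nondegenerate. We need a quantitative version of this fact for our frame, and we prove it following the scheme of these papers.

The main new step is to trap the other components. A finite-dimensional reduction is not available for them: the coupling terms are not twice differentiable if $p<2$, the ground states of a block may be degenerate, and we do not know where the bumps come to rest. Minimization fails too, because the frame is a saddle point of large Morse index. We work instead in a very thin range of energies, in which no bump can approach the frame and the frame hardly feels the bumps. A retraction argument in the spirit of Wa\.zewski and Conley \cite{Conley} then gives a solution.

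Section \ref{cage:sec} contains the construction of the frame. In Section \ref{trap:sec} we prove the two theorems, indicate what remains open, and give examples.

\section{A nondegenerate solution with a large cell}\label{cage:sec}

Set $f(s):=|s|^{2p-2}s$, $\alpha:=\min\{1,2p-2\}$ and $J_0(u):=\frac12\|u\|^2-\frac1{2p}\int|u|^{2p}$. In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the usual norm and product of $H^1(\R^N)$, and $|\cdot|_t$ is the $L^t$-norm. Write $x=(x',x'')\in\R^2\times\R^{N-2}$, identify $\R^2$ with $\R^2\times\{0\}$, and let $H$ be the space of functions in $H^1(\R^N)$ that are $O(N-2)$-invariant in $x''$. The Hessian $\cL_u$ of $J_0$ at $u$ is given by $\langle\cL_u\phi,\psi\rangle=\langle\phi,\psi\rangle-\int f'(u)\phi\psi$. By Sobolev's inequality,
\begin{equation}\label{holder}
\|\cL_{u+\phi}-\cL_u\|\leq C\|\phi\|^\alpha\qquad\text{if }\|\phi\|\leq1,
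\end{equation}
where $C$ depends on $u$ only through a bound for $|u|_\infty$.

We use the following known facts \cite{Kwong,CGNT}. The function $\omega$ is the only positive solution of \eqref{scalar} up to translation. It satisfies $\omega\leq C\e^{-|x|}$ and $|D^k\omega|\leq C\omega$ for $k\leq3$. Moreover, $\cL_\omega\omega=-(2p-2)\omega$, $\cL_\omega\partial_i\omega=0$, and
\begin{equation}\label{coercive}
\langle\cL_\omega\psi,\psi\rangle\geq c\|\psi\|^2\qquad\text{if }\psi\perp\omega,\partial_1\omega,\ldots,\partial_N\omega .
\end{equation}
Define $\Psi(|y|):=\langle\omega,\omega(\cdot-y)\rangle$ and $T:=-\Psi'$. Then $|\Psi^{(k)}|\leq C\Psi$ for $k\leq3$ and, as $t\to\infty$,
\begin{equation}\label{tension}
\Psi(t)\sim T(t)\sim c\,t^{-\frac{N-1}2}\e^{-t},\qquad g(t):=-\frac{T'(t)}{T(t)}=1+\frac{N-1}{2t}+O(t^{-2});
\end{equation}
see \cite{MPW}. This holds because $(-\Delta+1)\Psi=f(\omega)*f(\omega)$ decays at an exponential rate larger than $1$. Up to errors with such a rate, $\Psi$ and its derivatives therefore agree with those of a multiple of the fundamental solution of $-\Delta+1$.

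\subsection*{The frame}

Let $\vartheta:=\frac\pi8$ and $a:=2\sin\vartheta<1$. Given a large integer $n$, let $n_0$ be the integer in $[an+1,an+2)$. For large $L$, the equation $T(L')=aT(L)$ defines $L'=L+\log\frac1a+O(\frac1L)$. By the intermediate value theorem we may choose $L$ so that
\begin{equation}\label{closing}
n_0L=anL',\qquad cn\leq L\leq Cn .
\end{equation}
From now on $A\lesssim B$ means that $A\leq L^CB$ for all large $n$, with $C$ independent of $n$. We write $O_*(B)$ for a quantity whose modulus is $\lesssim B$.

Take $n_1\in\{n,n+1\}$ such that $n_2:=n_1+n_0$ is even. Draw two homothetic regular octagons centered at $0\in\R^2$, with sides $n_1L$ and $n_2L$, and join corresponding vertices by eight spokes. By \eqref{closing} the spokes have length $nL'$. Divide the sides into \emph{bonds} of length $L$ and the spokes into bonds of length $L'$. Let $y^0=(y^0_1,\ldots,y^0_K)$ be the endpoints of the bonds. Then $K=8(n_1+n_2+n-1)\in[n,32n]$.

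Attach the sign $s_\mu=1$ to the points of the inner octagon and of the spokes, and alternate the signs along the outer octagon. The configuration is invariant under the dihedral group $D_8$. All angles at the vertices are at least $\frac{3\pi}8$, so two points that are not joined by a bond are at distance at least $2L\sin\frac{3\pi}{16}>1.11L$. Set
\[
F(y):=-\sum_{\text{bonds }\{\mu,\nu\}}s_\mu s_\nu\Psi(|y_\mu-y_\nu|),\qquad y\in(\R^2)^K,\qquad\mathsf H:=D^2F(y^0).
\]

\begin{lemma}\label{hessian}
For large $n$, $\nabla F(y^0)=0$ and the kernel of $\mathsf H$ consists of the infinitesimal rigid motions. If $\xi$ is orthogonal to them, then $|\xi|\lesssim\e^L|\mathsf H\xi|$.
\end{lemma}

\begin{proof}
Let $\tau:=T(L)$. The tension of a bond, that is, the derivative of its energy with respect to its length, is $\tau$ on the inner octagon, $a\tau$ on the spokes, and $-\tau$ on the outer octagon. The two sides at a vertex exert a radial force of size $2\tau\sin\vartheta=a\tau$, which the spoke cancels. Hence $\nabla F(y^0)=0$, and the rigid motions lie in $\ker\mathsf H$.

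It remains to show that all but three eigenvalues of $\mathsf H/\tau$ have modulus $\gtrsim1$. By the min-max principle, this property is preserved by linear changes of variables which, together with their inverses, have norm $\lesssim1$.

A bond of length $d$ and tension $t$ contributes $t(-g(d)\epsilon^2+\eta^2/d)$ to the form $\mathsf H$. Here $\epsilon$ and $\eta$ are the components, along and across the bond, of the relative displacement of its ends. On each side and each spoke, write the displacement as an affine part plus a part that vanishes at the two vertices. The increments of the first part are constant and those of the second add up to zero, so the form splits. On the second part it is a direct sum of multiples of the discrete Dirichlet form of a path, and all its eigenvalues have modulus $\gtrsim\tau$.

The first part depends on the displacements of the sixteen vertices. We expand their radial and tangential components in Fourier modes $j\in\mathbb Z/8\mathbb Z$. Let $(A_1,B_1)$ and $(A_2,B_2)$ be the amplitudes on the inner and the outer octagon. Up to phases, the relative displacements of the ends of the sides ($i=1,2$) and of the spokes ($i=3$) are
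\begin{align*}
\epsilon_i&=2(A_i\sin\vartheta\cos j\vartheta+\mathrm iB_i\cos\vartheta\sin j\vartheta),&\epsilon_3&=A_2-A_1,\\
\eta_i&=2(\mathrm iA_i\cos\vartheta\sin j\vartheta-B_i\sin\vartheta\cos j\vartheta),&\eta_3&=B_2-B_1 .
\end{align*}
In the $j$-th mode the form is $8\tau\mathsf Q_j$, where
\[
\mathsf Q_j=-\frac{g(L)|\epsilon_1|^2}{n_1}+\frac{g(L)|\epsilon_2|^2}{n_2}-\frac{ag(L')|\epsilon_3|^2}{n}+\frac{|\eta_1|^2}{n_1L}-\frac{|\eta_2|^2}{n_2L}+\frac{a|\eta_3|^2}{nL'} .
\]

Let $j\neq0$. In the coordinates $(\epsilon_1,\epsilon_2,\epsilon_3,A_1)$, the matrix of $n\mathsf Q_j$ is $\operatorname{diag}(d_1,d_2,d_3,0)+O(1/L)$ with $c\leq|d_i|\leq C$. So three eigenvalues are bounded away from $0$. If $\epsilon_1=\epsilon_2=\epsilon_3=0$, then $A_1=A_2$, $B_1=B_2$ and
\[
\eta_3=0,\qquad|\eta_1|=|\eta_2|=2|A_1|\frac{|\sin^2j\vartheta-\sin^2\vartheta|}{|\cos\vartheta\sin j\vartheta|}.
\]
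Thus, for $j\neq0,\pm1$, the last diagonal entry is at least $\frac cL(\frac n{n_1}-\frac n{n_2})\geq\frac{c'}L$. The determinant then has modulus at least $c''/L$, and so does the fourth eigenvalue, up to a constant.

If $j=0$, the form splits into a form in $(B_1,B_2)$ and a form in $(A_1,A_2)$. The first has a diagonal entry $\gtrsim1$, hence an eigenvalue $\gtrsim1$. The second is $c_1A_1^2+c_2A_2^2+c_3(A_2-A_1)^2$, with $c_1=-a^2g(L)/n_1$, $c_2=a^2g(L)/n_2$ and $c_3=-ag(L')/n$. Its determinant is $c_1c_2c_3\sum_ic_i^{-1}$ and, by \eqref{tension} and \eqref{closing},
\[
\sum_{i=1}^3\frac1{c_i}=\frac na\Big(\frac{L'}{Lg(L)}-\frac1{g(L')}\Big)=\frac na\Big(\frac{\log(1/a)}L+O(L^{-2})\Big).
\]
So both of its eigenvalues have modulus $\gtrsim1$. This leaves at most one exceptional eigenvalue for each of $j=0,1,-1$.
\end{proof}

\subsection*{The solution}

Given points $y_\mu\in\R^2$, set $\omega_\mu:=\omega(\cdot-y_\mu)$, $V:=\sum_\mu s_\mu\omega_\mu$ and $d(x):=\min_\mu|x-y_\mu|$. By a \emph{rigid field} we mean a vector field $X$ on $\R^N$ that generates a rigid motion in the variable $x'$. These fields form a space of dimension three. Let $\kappa:=\e^{-2L}$.

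\begin{proposition}\label{cage}
For large $n$ there are points $y_\mu\in\R^2$ with $|y_\mu-y^0_\mu|\leq1$ and a solution $W\in H$ of \eqref{scalar} with the following properties, where $\cL_W$ acts on $H$.
\begin{itemize}
\item[$(i)$] $\|W-V\|+|W-V|_\infty\leq\e^{-L/2}$ and $|W|\lesssim\e^{-d/2}$.
\item[$(ii)$] The kernel of $\cL_W$ is $E^0:=\{X\cdot\nabla W:X\text{ is a rigid field}\}$, and $0$ is the only point of its spectrum in $[-\kappa,\kappa]$. Moreover, $|X(x)|\lesssim(1+|x|)\|X\cdot\nabla W\|$.
\item[$(iii)$] The negative spectral subspace $E^-$ of $\cL_W$ is finite-dimensional, and $|w|+|\nabla w|\lesssim\|w\|\e^{-d/2}$ for every $w\in E^-\oplus E^0$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: preliminary estimates.} Let $|y_\mu-y_\mu^0|\leq1$ for all $\mu$. Let $\cZ$ be the span of the functions $Z_{\mu i}:=\partial V/\partial y_\mu^i=-s_\mu\partial_i\omega_\mu$, $i=1,2$. Their Gram matrix is a fixed multiple of the identity, up to an exponentially small error.

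Denote by $\omega_*(x)\geq\omega_{**}(x)$ the two largest of the numbers $\omega_\mu(x)$. Then $\omega_*\omega_{**}\leq C\e^{-L}$ and $\omega_{**}\leq C\e^{-L/2}$. Also, $\omega_*\leq C\e^{-d}$, and the set $\{d\leq L\}$ has measure $\lesssim1$. With $\eps:=\e^{-(1+\alpha)L/2}$, it follows that
\begin{equation}\label{basic}
|\omega_*^\alpha\omega_{**}|_2+|\omega_*^\alpha\omega_{**}|_\infty\lesssim\eps,\qquad\int\omega_*\omega_{**}\lesssim\e^{-L}.
\end{equation}
For bounded $s>0$ and $t\in\R$ we have $s|f'(s+t)-f'(s)|\leq C\min\{s^\alpha|t|,s|t|^\alpha\}$, as one sees by treating $|t|\leq s/2$ and $|t|>s/2$ separately. Set $R:=f(V)-\sum_\mu s_\mu f(\omega_\mu)$, and let $|\phi|_\infty\leq1$ and $\nu\neq\mu$. Distinguishing the points where $\omega_\mu$ or $\omega_\nu$ equals $\omega_*$ from the others, we obtain the pointwise bounds
\begin{align}
|R|\lesssim\omega_*^\alpha\omega_{**},\qquad\omega_\mu|f'(V+\phi)-f'(\omega_\mu)|&\lesssim\omega_*^\alpha\omega_{**}+|\phi|,\label{p1}\\
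\omega_\mu\Big|R-f'(\omega_\mu)\sum_{\mu'\neq\mu}s_{\mu'}\omega_{\mu'}\Big|&\lesssim\omega_*\omega_{**}^{1+\alpha},\label{p2}\\
\omega_\mu\omega_\nu|f'(V+\phi)-f'(\omega_\mu)-f'(\omega_\nu)|&\lesssim\omega_*\omega_{**}(\omega_{**}+|\phi|)^\alpha.\label{p3}
\end{align}

Take cutoff functions in $H^1_{\rm loc}$, invariant in $x''$, with $\chi_0^2+\sum_\mu\chi_\mu^2=1$ and gradients $O(1/L)$, where $\chi_\mu=1$ on $B_{L/4}(y_\mu)$ and $\chi_\mu=0$ outside $B_{L/3}(y_\mu)$. Then
\[
\langle\cL_V\psi,\psi\rangle=\sum_{\mu\geq0}\langle\cL_V\chi_\mu\psi,\chi_\mu\psi\rangle+O(L^{-2})\|\psi\|^2 .
\]
The potential $f'(V)$ is exponentially small on the support of $\chi_0$, and exponentially close to $f'(\omega_\mu)$ on that of $\chi_\mu$. If $\psi\in H$ is orthogonal to all $\omega_\mu$ and $Z_{\mu i}$, then $\chi_\mu\psi$ satisfies the orthogonality conditions in \eqref{coercive} up to exponentially small errors. Hence
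\begin{equation}\label{coercive2}
\langle\cL_V\psi,\psi\rangle\geq c\|\psi\|^2\qquad\text{for all such }\psi .
\end{equation}
By \eqref{basic} and \eqref{p1}, $\cL_VZ_{\mu i}$ and $\cL_V\omega_\mu+(2p-2)\omega_\mu$ have norm $\lesssim\eps$. Therefore the compression of $\cL_V$ to $\cZ^\perp\subset H$ has an inverse bounded independently of $n$.

\emph{Step 2: existence.} We have $\|\nabla J_0(V)\|\leq|R|_2\lesssim\eps$. By \eqref{holder} and the contraction principle, there is a unique small $\phi\in\cZ^\perp$ with $\nabla J_0(V+\phi)\in\cZ$. It depends continuously on $y$, and $\|\phi\|+\|\nabla J_0(V+\phi)\|\lesssim\eps$. Since $p$ is subcritical, local elliptic estimates give $|\phi|_\infty\lesssim\eps$.

Set $G_{\mu i}(y):=J_0'(V+\phi)Z_{\mu i}$. As $(-\Delta+1)Z_{\mu i}=f'(\omega_\mu)Z_{\mu i}$,
\[
G_{\mu i}(y)=-\int RZ_{\mu i}-\int_0^1\!\!\int\big(f'(V+t\phi)-f'(\omega_\mu)\big)\phi Z_{\mu i}\,dx\,dt .
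\]
The last term is $O_*(\eps^2)$ by \eqref{p1}. In the first term we use \eqref{p2} and the identity
\[
\int f'(\omega_\mu)Z_{\mu i}\,\omega_\nu=s_\mu\partial_{y_\mu^i}\Psi(|y_\mu-y_\nu|).
\]
With $\delta:=\min\{\frac\alpha2,\frac1{10}\}$, this yields $G(y)=\nabla F(y)+O_*(\e^{-(1+\delta)L})$.

If $y$ is $D_8$-symmetric, so are $\phi$ and $G(y)$. Symmetric displacements are orthogonal to the rigid motions, so Lemma \ref{hessian} applies to them. Since $|D^3F|\lesssim\e^{-L}$, the map $\xi\mapsto\xi-\mathsf H^{-1}G(y^0+\xi)$ sends the ball $|\xi|\leq\e^{-\delta L/2}$ of symmetric displacements into itself. Brouwer's theorem gives $y$ with $G(y)=0$. For this $y$, the function $W:=V+\phi$ solves \eqref{scalar}.

For a fixed large $\rho$ we have $|f'(W)|\leq\frac12$ on $\{d\geq\rho\}$. There $\sum_\mu\e^{-|x-y_\mu|/2}$ is a supersolution of $-\Delta+\frac12$, and the comparison principle completes the proof of $(i)$. By elliptic estimates, $X\cdot\nabla W$ lies in $H$ and in $\ker\cL_W$ for every rigid field $X$.

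\emph{Step 3: nondegeneracy.} Let $\mathsf M$ be the matrix with entries
\[
\langle\cL_WZ_{\mu i},Z_{\nu j}\rangle=\int(f'(\omega_\mu)-f'(W))Z_{\mu i}Z_{\nu j}.
\]
If $\mu\neq\nu$ then, by \eqref{p3} and up to $O_*(\e^{-(1+\delta)L})$, this entry equals
\[
-\int f'(\omega_\nu)Z_{\mu i}Z_{\nu j}=-\langle Z_{\mu i},Z_{\nu j}\rangle=-s_\mu s_\nu\partial_{y_\mu^i}\partial_{y_\nu^j}\Psi(|y_\mu-y_\nu|).
\]
The diagonal blocks are determined by translation invariance. Indeed, $\sum_\nu Z_{\nu j}=\partial_j\phi-\partial_jW$ and $\cL_W\partial_jW=0$, so \eqref{p1} gives
\[
\sum_\nu\langle\cL_WZ_{\mu i},Z_{\nu j}\rangle=\int(f'(\omega_\mu)-f'(W))Z_{\mu i}\,\partial_j\phi=O_*(\eps^2),
\]
while the corresponding sums for $D^2F(y)$ vanish. Since $|y-y^0|\leq\e^{-\delta L/2}$, we conclude that $\mathsf M=\mathsf H+O_*(\e^{-(1+\delta/2)L})$.

Let $\psi=\sum\xi_{\mu i}Z_{\mu i}+\psi^\perp$, where $\psi^\perp\in\cZ^\perp$ and $\xi\perp\ker\mathsf H$. Recall that $\|\cL_WZ_{\mu i}\|\lesssim\eps$. Projecting $\cL_W\psi$ onto $\cZ^\perp$ and onto $\cZ$, and using Step 1 and \eqref{holder}, we get
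\[
\|\psi^\perp\|\lesssim\|\cL_W\psi\|+\eps|\xi|,\qquad|\mathsf M\xi|\lesssim\|\cL_W\psi\|+\eps\|\psi^\perp\| .
\]
As $\e^L\eps^2=\e^{-\alpha L}$, Lemma \ref{hessian} gives $\|\psi\|\lesssim\e^L\|\cL_W\psi\|$. These functions $\psi$ form a subspace of codimension three. Hence the spectral subspace of $\cL_W$ for $[-\kappa,\kappa]$ has dimension at most three.

On the other hand, $X\cdot\nabla W=\sum_\mu s_\mu X(y_\mu)\cdot\nabla\omega_\mu+X\cdot\nabla\phi$, because $\omega$ is radial. Integrating the square over the balls $B_1(y_\mu)$, we find $\|X\cdot\nabla W\|\geq c\max_\mu|X(y_\mu)|$. So $\dim E^0=3$, and $(ii)$ follows.

Finally, $\cL_W$ is a compact perturbation of the identity, and $\dim(E^-\oplus E^0)\leq3K$ by \eqref{coercive2} and \eqref{holder}. An eigenfunction $w$ with eigenvalue $\theta\leq0$ solves $-\Delta w+w=(1-\theta)^{-1}f'(W)w$. Elliptic estimates and the comparison used in Step 2 give $|w|+|\nabla w|\lesssim\|w\|\e^{-d/2}$. Expanding in an orthonormal basis of eigenfunctions, we obtain $(iii)$.
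\end{proof}

\section{Trapping the other components}\label{trap:sec}

Assume $(H_1)$--$(H_3)$. Rescaling $x$ and multiplying all components by the same constant, we may assume that $\lambda_1=\beta_{11}=1$. This replaces $\Lambda$ by $\Lambda^2$, and it multiplies all energies by a common factor bounded above and below in terms of $N,p,\Lambda$. Constants may now depend on $\Lambda$, but not on $\ell$ or $n$. The norm of a component of the block $I_h$ is taken with the weight $\bar\lambda_h$.

Let $U_h(x):=(\bar\lambda_h/M_h)^{\frac1{2p-2}}\omega(\bar\lambda_h^{1/2}x)$, so that $\|U_h\|^2=M_h\int U_h^{2p}=m_h$. For $z\in H^1(\R^N;\R^{I_h})$ we have $|\nabla|z||\leq|\nabla z|$ and $P_h(z)\leq M_h|z|^{2p}$. Thus Lemma \ref{stability}, after scaling, gives $t\in\R$ and $\zeta\in\R^N$ with
\begin{equation}\label{sobolev}
c\,\big\||z|-tU_h(\cdot-\zeta)\big\|^2\leq\|z\|^2-m_h^{1-\frac1p}\Big(M_h\int|z|^{2p}\Big)^{\frac1p}\leq\|z\|^2-m_h^{1-\frac1p}\Big(\int P_h(z)\Big)^{\frac1p}.
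\end{equation}

\begin{lemma}\label{lowerbound}
Let $\bu$ solve \eqref{system}. If $\bar u_h\neq0$, then $\|\bar u_h\|^2\geq m_h$. If $I_h=\{i\}$, the restriction of $u_i$ to any of its nodal domains has energy at least $m_h$. In particular, $\cE\geq\Sigma$.
\end{lemma}

\begin{proof}
Let $z$ be the block or the restriction in question. Testing the equations of the block with $z$ and dropping the repulsive terms gives $\|z\|^2\leq\int P_h(z)$. The right-hand side of \eqref{sobolev} is nonnegative, so $\|z\|^2\geq m_h$.
\end{proof}

Let $n\geq\sqrt\ell$ be large, so that $\ell\lesssim1$, and let $W$ be given by Proposition \ref{cage}. Write $u^\pm:=\max\{\pm u,0\}$. The \emph{pieces} of $\bu\in H^\ell$ are the following functions:
\begin{itemize}
\item the vector $(u_i^+)_{i\in I_h}$, for each $h\in Q^+$;
\item the two functions $u_i^+$ and $u_i^-$, for each $h\in Q^-\smallsetminus\{1\}$, where $I_h=\{i\}$.
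\end{itemize}
We denote the pieces by $z_k$. There are at most $2\ell$ of them. In what follows, $P_k$, $m_k$ and $U_k$ are the data of the block to which $z_k$ belongs. Consider the $C^1$ functional
\[
\cJ(\bu):=\frac12\|\bu\|^2-\frac1{2p}\int|u_1|^{2p}-\frac1{2p}\sum_k\int P_k(z_k)+\cI(\bu),\qquad
\cI(\bu):=\frac1{2p}\sum{}^{'}|\beta_{ij}|\int|u_i|^p|u_j|^p,
\]
where $\sum'$ runs over the ordered pairs $(i,j)$ in different blocks. Let $I^+$ be the union of the blocks in $Q^+$. At a critical point, testing with $u_i^-$ shows that $u_i\geq0$ for $i\in I^+$. So the critical points of $\cJ$ on $H^\ell$ solve \eqref{system}, by symmetric criticality.

Write $\phi:=u_1-W$ and let $\cH:=\{\bu\in H^\ell:\phi\perp E^0\}$. Define numbers $\pi_k\geq-1$ and $D_k$ by
\[
\int P_k(z_k)=m_k(1+\pi_k)^{2p},\qquad\|z_k\|^2=m_k(1+\pi_k)^2+D_k .
\]
Then $D_k$ is the right-hand side of \eqref{sobolev}, so $D_k\geq0$. Let $\Pi$ be the orthogonal projection of $H$ onto $E^-$. The unstable directions are recorded by the finite-dimensional map
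\[
\pi(\bu):=\big(\Pi\phi,(\pi_k)_k\big),\qquad|\pi|^2=\|\Pi\phi\|^2+\sum_k\pi_k^2 .
\]
Let $\Omega$ be the product of the interior of the inner octagon with $\R^{N-2}$. Set
\[
\Sigma_n:=J_0(W)+\frac{p-1}{2p}\sum_km_k,\qquad\varrho:=\e^{-3L/\alpha},\qquad r:=\e^{-\Gamma L},
\]
where $\Gamma=\Gamma(N,p,\Lambda)$ is a large constant. The constants in the next two lemmas do not depend on $\Gamma$. We look for a solution in
\begin{align*}
\cA:=\Big\{\bu\in\cH:\ &\cJ(\bu)\leq\Sigma_n+r^2,\quad|\pi(\bu)|\leq r,\\
&\|\phi\|\leq\varrho,\quad\int_\Omega|z_k|^{2p}\geq\frac12\int_{\R^N}|z_k|^{2p}\ \text{ for all }k\Big\}.
\end{align*}
The first lemma says that the pieces cannot come near the frame.

\begin{lemma}\label{trap}
Let $\Gamma$ and $n$ be large, and set $\theta:=\min\{1,\frac2p\}$. Every $\bu\in\cA$ satisfies
\begin{equation}\label{window}
\kappa\|\phi\|^2+\sum_kD_k+\sum_{i\in I^+}\|u_i^-\|^2+\cI(\bu)\leq Cr^2 .
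\end{equation}
For each $k$ there is $\zeta_k\in\Omega$ with $|\zeta_k''|\leq1$ such that
\begin{equation}\label{far}
\big\||z_k|-U_k(\cdot-\zeta_k)\big\|\leq Cr,\qquad U_k(x-\zeta_k)\leq C\e^{Cd(x)}r^\theta\quad\text{for all }x\in\R^N.
\end{equation}
Moreover, the inequalities in the second line of the definition of $\cA$ are strict.
\end{lemma}

\begin{proof}
Set $\sigma(t):=\frac{p-1}{2p}-\frac12(1+t)^2+\frac1{2p}(1+t)^{2p}$, so that $0\leq\sigma(t)\leq Ct^2$ for $|t|\leq1$. Then
\begin{equation}\label{expansion}
\cJ(\bu)-\Sigma_n=J_0(W+\phi)-J_0(W)+\sum_k\Big(\frac{D_k}2-m_k\sigma(\pi_k)\Big)+\frac12\sum_{i\in I^+}\|u_i^-\|^2+\cI(\bu).
\end{equation}
By \eqref{holder}, Proposition \ref{cage}$(ii)$ and the choice of $\varrho$,
\[
J_0(W+\phi)-J_0(W)\geq\frac\kappa2\|\phi\|^2-C\|\Pi\phi\|^2-C\|\phi\|^{2+\alpha}\geq\frac\kappa4\|\phi\|^2-Cr^2 .
\]
This proves \eqref{window}. In particular, $\|\phi\|\leq C\e^Lr<\varrho$.

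By \eqref{sobolev}, $|z_k|$ is within distance $Cr$ of some $tU_k(\cdot-\zeta_k)$. Since $|z_k|\geq0$ and $\||z_k|\|^2=m_k+O(r)$, we have $t=1+O(r)$. This is the first bound in \eqref{far}. As $|z_k|$ is even in $x''$, the function $U_k(\cdot-\zeta_k)$ is close to its reflection, so $|\zeta_k''|\leq1$.

Fix $\mu$, and let $b$ be the minimum of $U_k(\cdot-\zeta_k)$ on the closure of $B:=B_1(y_\mu)$. We have $|W|\geq2c$ on $B$. By Chebyshev's inequality, $|u_1|\geq c$ on three quarters of $B$. Likewise, if $b\geq C'r$ with $C'$ large, then $|z_k|\geq b/2$ on three quarters of $B$. In that case $(H_3)$ gives
\[
Cr^2\geq\cI(\bu)\geq c\int_B|u_1|^p|z_k|^p\geq c\,b^p .
\]
So $b\leq Cr^\theta$ in either case. Since $|\nabla\log U_k|\leq C$ and $\mu$ is arbitrary, the second bound in \eqref{far} follows.

Taking $x=\zeta_k$ in that bound, we see that $d(\zeta_k)\geq3L$ if $\Gamma$ is large. Every point of the inner octagon is within distance $L$ of some $y_\mu$, so $\operatorname{dist}(\zeta_k,\partial\Omega)\geq L$. By \eqref{far}, the fraction of $\int|z_k|^{2p}$ that lies in $\Omega$ is close to $1$ if $\zeta_k\in\Omega$, and close to $0$ otherwise. The definition of $\cA$ excludes the second case.
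\end{proof}

Next we show that the pieces are too far away to interfere with the unstable directions of the frame.

\begin{lemma}\label{exit}
Let $\Gamma$ and $n$ be large. If $\bu\in\cA$ and $|\pi(\bu)|=r$, there is a vector $\bv$ tangent to $\cH$ such that
\[
\|\bv\|\leq Cr,\qquad\cJ'(\bu)\bv\leq-\frac\kappa2r^2,\qquad\pi(\bu)\cdot\pi'(\bu)\bv>0 .
\]
\end{lemma}

\begin{proof}
Let $\chi:=\min\{1,(10L+1-d)^+\}$. By Proposition \ref{cage}$(iii)$, $\|(1-\chi)w\|\leq\e^{-4L}\|w\|$ for $w\in E^-\oplus E^0$. Hence there is $w_0\in E^0$ such that
\[
v_1:=\chi(\Pi\phi-w_0)\perp E^0\qquad\text{and}\qquad\|v_1-\Pi\phi\|\leq C\e^{-4L}r .
\]
Move $\bu$ along the segment on which $u_1$ becomes $u_1+tv_1$, each piece $z_k$ becomes $(1+t\pi_k)z_k$, and $u_i^-$ is unchanged for $i\in I^+$. Let $\bv$ be its velocity. Then $\|\bv\|\leq Cr$ and $\pi_k'(\bu)\bv=\pi_k(1+\pi_k)$, so $\pi(\bu)\cdot\pi'(\bu)\bv\geq r^2/2$. Moreover,
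\[
\cJ'(\bu)\bv=J_0'(W+\phi)v_1+\sum_k\pi_k\Big(\|z_k\|^2-\int P_k(z_k)\Big)+\cI'(\bu)\bv .
\]
We estimate the three terms using \eqref{window}. Since $\|\phi\|\leq C\e^Lr$, the first one is at most
\[
-\kappa\|\Pi\phi\|^2+C\e^{-3L}r^2+C\e^{2L}r^{2+\alpha}.
\]
The second one equals
\[
\sum_k\pi_k\big(m_k(1+\pi_k)^2-m_k(1+\pi_k)^{2p}+D_k\big)\leq-c\sum_k\pi_k^2+Cr^3 .
\]
In the third one, the scaling of the pieces contributes at most $Cr\,\cI(\bu)\leq Cr^3$. By H\"older's inequality, the contribution of $v_1$ is at most
\[
\sum_{j\geq2}|\beta_{1j}|\int|u_j|^p|u_1|^{p-1}|v_1|\leq C\,\cI(\bu)^{1-\frac1p}\Big(\sum_{j\geq2}\int|u_j|^p|v_1|^p\Big)^{\frac1p}.
\]
The support of $v_1$ is contained in $\{d\leq10L+1\}$, a set of measure $\lesssim1$. By \eqref{window} and \eqref{far}, the $L^{2p}$-norm of $u_j$ on this set is at most $\e^{CL}r^\theta$ for $j\geq2$. So the contribution of $v_1$ is at most $\e^{CL}r^{3-2/p+\theta}$, and $3-\frac2p+\theta=\min\{4-\frac2p,3\}>2$. Altogether, for some $\eta=\eta(p)>0$,
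\[
\cJ'(\bu)\bv\leq-\kappa r^2+C\e^{-3L}r^2+\e^{CL}r^{2+\eta}.
\]
Since $\kappa=\e^{-2L}$ and $r=\e^{-\Gamma L}$, the claim follows for large $\Gamma$.
\end{proof}

We now fix $\Gamma$ so that Lemmas \ref{trap} and \ref{exit} hold.

\begin{lemma}\label{PS}
Every sequence in $\cA$ along which the derivative of $\cJ|_\cH$ tends to $0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Here $n$ is fixed. Such a sequence $\bu^m$ is bounded, and $\cJ'(\bu^m)\bv=\langle w^m,v_1\rangle+o(1)\|\bv\|$ with $w^m$ bounded in $E^0$. The points $\zeta_k$ of Lemma \ref{trap} lie in a bounded set. Hence there is $R_0$ such that the norm of every $u_i^m$ in $L^{2p}(\R^N\smallsetminus B_{R_0})$ is at most $C\e^Lr$.

For $R>R_0$, let $\eta_R$ be a radial cutoff function that vanishes on $B_R$, equals $1$ outside $B_{2R}$, and has gradient $O(1/R)$. We test with $\eta_R^2\bu^m$ and drop the repulsive terms. This gives
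\[
\|\eta_R\bu^m\|^2\leq C\sum_i\int\eta_R^2|u_i^m|^{2p}+\int|\nabla\eta_R|^2|\bu^m|^2+\langle w^m,\eta_R^2u_1^m\rangle+o(1).
\]
The first term on the right is at most $C(\e^Lr)^{2p-2}\|\eta_R\bu^m\|^2$ and can be absorbed. The next two tend to $0$ as $R\to\infty$, uniformly in $m$. So a subsequence converges in $L^{2p}(\R^N)$. The nonlinear terms then converge in $H^{-1}$, and the subsequence converges in $H^\ell$.
\end{proof}

The size of the frame enters only in the following lemma.

\begin{lemma}\label{room}
There is $C$ such that, if $n\geq C\sqrt\ell$, there is a continuous map $\gamma$ from the closed ball of radius $r$ in the target space of $\pi$ to $\cA$, with $\pi\circ\gamma=\mathrm{id}$.
\end{lemma}

\begin{proof}
Let $\rho:=\Gamma'L$, where $\Gamma'$ is a large constant. The inner octagon contains the disc of radius $nL$ centered at $0$. If $n\geq C\Gamma'\sqrt\ell$, the concentric disc of radius $nL/2$ contains $2\ell$ points $\zeta_k$ at mutual distances at least $2\rho$. Moreover, $B_\rho(\zeta_k)\subset\Omega$ and $d\geq\rho$ on $B_\rho(\zeta_k)$.

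For each piece, choose a unit vector $\bar s_k$ with nonnegative entries at which $P_k$ is maximal. Cut off $\bar s_kU_k(\cdot-\zeta_k)$ radially so that it is supported in $B_\rho(\zeta_k)$, and multiply it by a constant so that $\pi_k=0$. The resulting function $z_k^0$ has $D_k\leq C\e^{-c\rho}$.

Given $w\in E^-$ and numbers $t_k$ with $\|w\|^2+\sum t_k^2\leq r^2$, let $\gamma(w,(t_k))$ be the function $\bu$ with $u_1=W+w$, with pieces $(1+t_k)z_k^0$, and with $u_i\geq0$ for $i\in I^+$. Then $\pi\circ\gamma=\mathrm{id}$. We have
\[
J_0(W+w)-J_0(W)\leq-\frac\kappa2\|w\|^2+C\|w\|^{2+\alpha}\leq0 .
\]
The pieces have disjoint supports, so they interact only with $u_1$. Hence $\cI(\bu)\lesssim\e^{-\rho/2}$, by Proposition \ref{cage}$(i)$ and $(iii)$. Now \eqref{expansion} gives $\cJ(\bu)\leq\Sigma_n+O_*(\e^{-c\rho})\leq\Sigma_n+r^2$, provided that $\Gamma'$ is large compared with $\Gamma$. Thus $\bu\in\cA$.
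\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $n\geq C\sqrt\ell$ with $C$ large. Let $\cO$ be the open subset of $\cH$ on which the inequalities in the second line of the definition of $\cA$ are strict. No piece vanishes on $\cO$, so $\pi$ is of class $C^1$ there. By Lemma \ref{trap}, the closed set $\cA$ equals $\{\bu\in\cO:\cJ\leq\Sigma_n+r^2,\ |\pi|\leq r\}$, and $\cJ$ is bounded on it. Lemmas \ref{exit}, \ref{PS} and \ref{room} allow us to apply Lemma \ref{retraction}. We obtain a critical point $\bu\in\cA$ of $\cJ|_\cH$.

We claim that the Lagrange multiplier vanishes. There is $w=X\cdot\nabla W\in E^0$ such that $\cJ'(\bu)\bv=\langle w,v_1\rangle$ for all $\bv$. So $\bu$ solves the Euler--Lagrange equations of $\cJ$, with the term $(-\Delta+1)w=f'(W)w$ added to the first one. In particular, $\bu\in W^{2,s}_{\rm loc}$ for all $s<\infty$. Multiply the $i$-th equation by $(1-\eta_R)X\cdot\nabla u_i$, with $\eta_R$ as in Lemma \ref{PS}, add over $i$, and integrate by parts. Since $DX$ is antisymmetric, the only terms left from $\cJ$ contain $\nabla\eta_R$. They tend to $0$ as $R\to\infty$, because $|X||\nabla\eta_R|$ is bounded and the energy density is integrable. Therefore
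\[
0=\int f'(W)w\,X\cdot\nabla u_1=\|w\|^2+\int f'(W)w\,X\cdot\nabla\phi .
\]
By Proposition \ref{cage}$(i)$ and $(ii)$, $|f'(W)X|_\infty\lesssim\|w\|$. Hence $\|w\|^2\lesssim\|\phi\|\|w\|^2$, and $w=0$. Thus $\bu$ solves \eqref{system}, and $u_i\geq0$ for $i\in I^+$.

We have $\|z_k\|^2=m_k+O(r)$ and $\|u_1\|^2=K\|\omega\|^2+O_*(\e^{-L/2})$. Together with Lemma \ref{lowerbound} and \eqref{closing}, this gives $(a)$, $(b)$ and $(c)$, including the number of nodal domains.

It remains to check that $\bu$ is admissible. If a component of a piece $z_k$ vanished, $(H_2)$ and \eqref{sobolev} would give $\|z_k\|^2\geq(1-\Lambda^{-1})^{-1/p}m_k(1+\pi_k)^2$, which contradicts \eqref{window}. So all components are nontrivial.

Let $I_h=\{i\}$ with $h\in Q^-\smallsetminus\{1\}$. Both $u_i^+$ and $u_i^-$ are close to translates of $U_h$. If $u_i$ were radial about some point, both centers would be close to that point. This is impossible, because $u_i^+u_i^-=0$. Finally, $u_1$ is close to $V$, so it changes sign. It is not radial about any point, since a suitable rotation about that point moves one of the $y_\mu$ to distance at least $L/4$ from all of them.
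\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is Lemma \ref{lowerbound}. For the upper bound, take the least $n$ allowed in Theorem \ref{existence}. Then $\cE\leq\Sigma+32nm_1+\ell\e^{-n/C}\leq\Sigma+C'\sqrt\ell$.
\end{proof}

\begin{remark}
The frame needs bumps of both signs, so our argument does not cover the case $Q^-=\emptyset$. Nor does it cover sign-changing blocks with several components, which are allowed in \cite{ACS}. We do not know whether $\cE$ is attained, or whether the order $\sqrt\ell$ of the error is optimal. The constant $C$ is not explicit, and \eqref{upper} may be the better bound for small $\ell$.
\end{remark}

We end with two special cases.

\begin{examples}
$(a)$ Let $\lambda_i=\beta_{ii}=1$ and $-\Lambda\leq\beta_{ij}\leq-\Lambda^{-1}$ for $i\neq j$. If $\ell^-\geq1$, then
\[
\cE=\big(\ell^++2\ell^-+O(\sqrt\ell)\big)\|\omega\|^2 .
\]
This includes the cubic system, $p=2$, in $\R^2$ and $\R^3$.

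$(b)$ Let $p<2$, $\lambda_i=1$ and $Q^-=\{1\}$, and let all the other blocks have two elements. Take $\beta_{ij}=1$ inside each block and $\beta_{ij}=\beta<0$ between different blocks. Then $M_h=2^{2-p}$ for $h\geq2$, and $(H_2)$ holds. For every fixed $\beta<0$,
\[
\cE=\big(2^{-\frac{2-p}{p-1}}q+O(\sqrt q)\big)\|\omega\|^2 .
\]
For large $q$ this matrix does not satisfy the smallness condition on the repulsion required in \cite{CS,ACS}.
\end{examples}

\appendix
\section{Two auxiliary results}

The first one is the subcritical form of the inequality of Bianchi and Egnell \cite{BE}, and it is proved by their argument.

\begin{lemma}\label{stability}
Let $S:=\|\omega\|^{2-2/p}$. There is $c>0$ such that, for every $u\in H^1(\R^N)$,
\[
\|u\|^2-S|u|_{2p}^2\geq c\min_{t\in\R,\ \zeta\in\R^N}\|u-t\omega(\cdot-\zeta)\|^2 .
\]
\end{lemma}

\begin{proof}
The best constant in the embedding $H^1\subset L^{2p}$ is attained exactly at the multiples of the translates of $\omega$, so the left-hand side is nonnegative. If the claim fails, there is a sequence of norm one along which the quotient of the left-hand side by the minimum tends to $0$. By concentration-compactness \cite{Lions}, the minimum tends to $0$ too. After translating and normalizing, we may write $u=\omega+\psi$, where $\psi\to0$ realizes the minimum and is therefore orthogonal to $\omega,\partial_1\omega,\ldots,\partial_N\omega$. Taylor's formula gives $\|u\|^2-S|u|_{2p}^2=\langle\cL_\omega\psi,\psi\rangle+o(\|\psi\|^2)$, which contradicts \eqref{coercive}.
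\end{proof}

\begin{lemma}\label{retraction}
Let $\cO$ be an open subset of a closed affine subspace $\cH$ of a Hilbert space. Let $\cJ\in C^1(\cO)$, $\pi\in C^1(\cO,\R^d)$, $b\in\R$ and $r>0$. Assume that $\cA:=\{u\in\cO:\cJ(u)\leq b,\ |\pi(u)|\leq r\}$ is closed in $\cH$, and that $\cJ$ is bounded below and satisfies the Palais--Smale condition on $\cA$. Assume also the following.
\begin{itemize}
\item[$(i)$] There is $\epsilon>0$ such that, for each $u\in\cA$ with $|\pi(u)|=r$, some tangent vector $v$ with $\|v\|\leq1$ satisfies $\cJ'(u)v<-\epsilon$ and $\pi(u)\cdot\pi'(u)v>0$.
\item[$(ii)$] There is a continuous map $\gamma:\overline B_r\subset\R^d\to\cA$ with $\pi\circ\gamma=\mathrm{id}$.
\end{itemize}
Then $\cJ$ has a critical point in $\cA$.
\end{lemma}

\begin{proof}
Suppose not. By the Palais--Smale condition, after decreasing $\epsilon$, each $u\in\cA$ has a vector $v_u$ with $\|v_u\|\leq1$ and $\cJ'(u)v_u<-\epsilon$. If $|\pi(u)|=r$, we take the vector given by $(i)$. Choose a neighborhood of $u$ in $\cO$ on which these strict inequalities persist, and on which $|\pi|<r$ if $|\pi(u)|<r$. A partition of unity yields a locally Lipschitz vector field $v$ on a neighborhood of $\cA$ such that $\|v\|\leq1$, $\cJ'v<-\epsilon$, and $\pi\cdot\pi'v>0$ wherever $|\pi|=r$.

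Let $\Phi_t$ be its flow. As $\cA$ is closed and the speed is bounded, an orbit starting at $u\in\cA$ exists and stays in $\cA$ until it reaches $|\pi|=r$. This happens at a finite time $t(u)\geq0$, because $\cJ$ is bounded below on $\cA$. The crossing is transversal, so $t(u)$ is continuous. Then $\xi\mapsto\pi\big(\Phi_{t(\gamma(\xi))}(\gamma(\xi))\big)$ is a retraction of $\overline B_r$ onto its boundary, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} F. Angeles, M. Clapp, A. Salda\~na, Exponential decay of the solutions to nonlinear Schr\"odinger systems, arXiv:2301.11245.

\bibitem{AMPW} W. Ao, M. Musso, F. Pacard, J. Wei, Solutions without any symmetry for semilinear elliptic problems, J. Funct. Anal. 270 (2016), 884--956.

\bibitem{AMW} W. Ao, M. Musso, J. Wei, Nondegeneracy of nonradial sign-changing solutions to the nonlinear Schr\"odinger equation, Bull. Soc. Math. France 147 (2019), 1--48.

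\bibitem{BE} G. Bianchi, H. Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, Spectra of linearized operators for NLS solitary waves, SIAM J. Math. Anal. 39 (2007), 1070--1111.

\bibitem{CLZ} Z. Chen, C.-S. Lin, W. Zou, Infinitely many sign-changing and semi-nodal solutions for a nonlinear Schr\"odinger system, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 15 (2016), 859--897.

\bibitem{CP} M. Clapp, A. Pistoia, Fully nontrivial solutions to elliptic systems with mixed couplings, arXiv:2106.01637.

\bibitem{CS} M. Clapp, M. Soares, Energy estimates for seminodal solutions to an elliptic system with mixed couplings, arXiv:2207.00498.

\bibitem{Conley} C. Conley, Isolated invariant sets and the Morse index, CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

\bibitem{EFPV} P. Esposito, P. Figueroa, A. Pistoia, G. Vaira, Entire solutions to a strongly competitive nonlinear Schr\"odinger system, arXiv:2602.13753.

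\bibitem{Kwong} M.\,K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LW} T.-C. Lin, J. Wei, Ground state of $N$ coupled nonlinear Schr\"odinger equations in $\R^n$, $n\leq3$, Comm. Math. Phys. 255 (2005), 629--653.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{MPW} M. Musso, F. Pacard, J. Wei, Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schr\"odinger equation, J. Eur. Math. Soc. 14 (2012), 1923--1953.

\bibitem{TVY} H. Tavares, G. Verzini, J. Yu, On the emergence of dead cores in elliptic systems with sublinear competitive interactions, arXiv:2607.25943.

\bibitem{TV} S. Terracini, G. Verzini, Multipulse phases in $k$-mixtures of Bose--Einstein condensates, Arch. Ration. Mech. Anal. 194 (2009), 717--741.

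\bibitem{WW} J. Wei, T. Weth, Nonradial symmetric bound states for a system of coupled Schr\"odinger equations, Rend. Lincei Mat. Appl. 18 (2007), 279--294.

\bibitem{Weth} T. Weth, Energy bounds for entire nodal solutions of autonomous superlinear equations, Calc. Var. Partial Differential Equations 27 (2006), 421--437.

\end{thebibliography}

\end{document}
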